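\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dft}{\operatorname{def}}

\begin{document}
\title{The Joseph--Lundgren diagram of a $k$-Hessian equation without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the solutions of
\[
S_k(D^2u)=\lambda(1-u)^q\ \text{ in }\Omega\subset\RR^n,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $n>2k$ and $q>\frac{(n+2)k}{n-2k}$. S\'anchez and Vergara showed that the number of radial solutions in a ball is governed by an exponent $q_{JL}(k)$. We prove that this dichotomy holds, with exact multiplicities, for the branch issuing from $(0,0)$ in every admissible domain lying between two nearby concentric balls. For $q<q_{JL}(k)$ there is one value of $\lambda$ with infinitely many solutions, and the turning values are nested around it. For $q\ge q_{JL}(k)$, endpoint included, the branch never turns. No symmetry or bound on the curvature is assumed. If the domain is convex, there are no solutions off the branch. We also show that uniqueness for $q\geq q_{JL}(k)$ fails in suitable ellipsoids, and that uniqueness for small $\lambda$ holds in every admissible star-shaped domain.
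\end{abstract}

\section{Introduction and main results}

Fix integers $k\ge1$ and $n>2k$. This paper is about the number of solutions of
\begin{equation}\label{P}
\begin{cases}
S_k(D^2u)=\lambda(1-u)^q&\text{in }\Omega,\\
u<0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\RR^n$, $\lambda>0$ and $q>k$. For a symmetric matrix $M$, $S_k(M)$ is the $k$-th elementary symmetric function of its eigenvalues. The equation is elliptic on the convex cone $\Gamma_k=\{M:S_1(M),\dots,S_k(M)>0\}$. We write $B_r$ for the ball of radius $r$ about the origin, $B=B_1$, and $\nu$ for the outer unit normal.

\begin{definition}
A bounded smooth domain is \emph{admissible} if the elementary symmetric functions of orders $1,\dots,k-1$ of the principal curvatures of its boundary are positive. A \emph{solution} of \eqref{P} is a function $u\in C^2(\overline\Omega)$ which satisfies \eqref{P} and $D^2u\in\Gamma_k$.
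\end{definition}

By elliptic regularity, solutions are smooth on $\overline\Omega$. Two exponents matter for \eqref{P}. They are Tso's exponent $q^*(k)=\frac{(n+2)k}{n-2k}$, see \cite{Tso}, and
\[
q_{JL}(k)=\begin{cases}
k\,\frac{(k+1)n-2(k-1)-2\sqrt{2[(k+1)n-2k]}}{(k+1)n-2k(k+3)-2\sqrt{2[(k+1)n-2k]}},&n>2k+8,\\
\infty,&n\le 2k+8.
\end{cases}
\]
It is convenient to set
\[
p=\frac qk,\quad \tau=\frac{2k}{q-k},\quad \kappa=n-2k-k\tau,\quad a=\frac{\kappa-\tau}2,\quad
\Lambda=\frac1n\binom nk\tau^k\kappa .
\]
Then $q>q^*(k)$ means $a>0$. In that range $q<q_{JL}(k)$ means $a^2<2\kappa$; this is the condition from which $q_{JL}(k)$ is computed in \cite{SV}.

Joseph and Lundgren \cite{JL} for $k=1$, and S\'anchez and Vergara \cite[Theorem 1.1]{SV} for all $k$, described the radial solutions in $B$. If $q^*(k)<q<q_{JL}(k)$, there are infinitely many for $\lambda=\Lambda$ and a large finite number for nearby $\lambda$. If $q\ge q_{JL}(k)$, there is exactly one for each $\lambda<\Lambda$, and $\Lambda$ is the extremal parameter. (The value is stated in \cite[Theorem 1.1]{SV} without the factor $\frac1n\binom nk$.) Other sources and weights are treated in \cite{JS,Mi,SV2,MSV,DSS}, always for radial solutions.

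Much less is known without symmetry. For $k=1$, Dancer \cite{Da} obtained infinitely many turning or bifurcation points in certain domains; this does not give infinitely many solutions for one value of $\lambda$. The work closest to ours is that of D\'avila and Dupaigne \cite{DD}, again for $k=1$ and mainly for the exponential source. They constructed singular solutions in small smooth deformations of a ball and, strictly above the Joseph--Lundgren threshold, identified them with the extremal solution. For $k\ge2$, the recent nonradial classification in \cite{DFGQ} concerns entire solutions with $q\le q^*(k)$. We know of no version of the theorem of \cite{SV} with $k\ge2$ in a domain other than a ball.

Let $\mathcal C$ be the connected component of the set of solutions $(\lambda,u)$ that issues from $(0,0)$; see Lemma \ref{small}. Our main result is the following.

\begin{theorem}\label{T1}
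Let $q>q^*(k)$. There are $\delta_0,C>0$, depending only on $n,k,q$, with the following property. Let $0<\delta\le\delta_0$ and let $\Omega$ be an admissible domain with
\begin{equation}\label{sand}
B_{1-\delta}\subset\Omega\subset B_{1+\delta}.
\end{equation}
Then $\mathcal C$ is a smooth simple curve, along which $\|u\|_\infty\to\infty$ and $\lambda$ tends to a limit $\tilde\lambda$ with $|\tilde\lambda-\Lambda|\le C\delta$.
\begin{itemize}
\item[(I)] If $q<q_{JL}(k)$, the curve turns infinitely often, at values $\lambda_1,\lambda_2,\dots$ with
\[
0=:\lambda_0<\lambda_2<\lambda_4<\dots<\tilde\lambda<\dots<\lambda_3<\lambda_1 .
\]
It contains infinitely many solutions for $\lambda=\tilde\lambda$ and none for $\lambda>\lambda_1$. For each $i\ge1$ it contains exactly $i$ solutions if $\lambda=\lambda_i$ or if $\lambda$ lies strictly between $\lambda_{i-1}$ and $\lambda_{i+1}$. With $\omega=\sqrt{2\kappa-a^2}$, this number is
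\[
\frac{\omega}{\pi a}\log\frac1{|\lambda-\tilde\lambda|}+O(1)\qquad\text{as }\lambda\to\tilde\lambda .
\]
\item[(II)] If $q\ge q_{JL}(k)$, then $\mathcal C$ contains exactly one solution for each $\lambda\in(0,\tilde\lambda)$ and none for $\lambda\ge\tilde\lambda$.
\item[(III)] If in addition
\begin{equation}\label{round}
|x-\nu(x)|\le\delta\quad\text{for all }x\in\partial\Omega,
\end{equation}
then every solution of \eqref{P} lies on $\mathcal C$, so that (I) and (II) count all solutions.
\end{itemize}
\end{theorem}

For a convex domain, \eqref{sand} gives $x\cdot\nu\ge1-\delta$ and hence $|x-\nu|^2\le5\delta$. Thus the theorem gives the exact number of solutions, for every $\lambda$, in every admissible convex domain satisfying \eqref{sand} with $\delta\le\delta_0^2/5$. Parts (I) and (II) put no condition on the topology of $\Omega$.

We outline the proof. Put $w=\mu(1-u)$, where $\lambda=\Lambda\mu^{q-k}$. Then \eqref{P} becomes
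\begin{equation}\label{E}
S_k(-D^2w)=\Lambda w^q\ \text{ in }\Omega,\qquad w=\mu\ \text{ on }\partial\Omega,
\end{equation}
where the constant $\mu>0$ is now an unknown. By \cite[Lemma 4.1]{SV} the equation has a unique entire radial solution $W$ with $W(0)=1$. It therefore has the solutions
\[
W_s(x)=e^{\tau s}W(e^sx)\quad(s\in\RR),\qquad W_\infty(x)=|x|^{-\tau}.
\]
We call $s(w)=\tau^{-1}\log\max w$ the \emph{height} of $w$. The diagram of the ball is the graph $\mu=z(s):=W_s(1)$, and $z(s)\to1$ exponentially fast. To preserve its shape, we need an error which is small compared with $|z'|+|z''|$, uniformly in $s$. We obtain it by a blow-up argument in weighted norms, of the kind used in gluing constructions such as \cite{MP}. The spherical harmonics of degree one may decay more slowly than the radial mode. We remove them by a translation and by Green's formula. Near $\partial\Omega$ the ellipticity constants are not controlled, and we use only barriers and the divergence structure. For (III), we combine moving planes with an iteration of improvement-of-flatness type: inside a nearly spherical level set there is a smaller one which is twice as close to a sphere.

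One would like to have Theorem \ref{T1} in every uniformly convex domain. Our second result shows that this is false for part (II), for all $n$, $k$ and $q\ge q_{JL}(k)$.

\begin{theorem}\label{T2}
Let $q>q^*(k)$. There are an ellipsoid $\Omega\subset\RR^n$ and $\lambda^*>0$ such that \eqref{P} has no solution for $\lambda>\lambda^*$, exactly one for $\lambda=\lambda^*$, and at least two for every $\lambda<\lambda^*$ close to $\lambda^*$.
\end{theorem}

For $k=1$, this use of elongated domains goes back to Dancer; see also \cite{DD}. We do not know whether, for $q^*(k)<q<q_{JL}(k)$, every uniformly convex domain has a value of $\lambda$ with infinitely many solutions. Also, $\delta_0$ is obtained by compactness and is not explicit.

The third result needs no closeness to a ball. It serves as an $\varepsilon$-regularity theorem in the proof of (III). For $k=1$ it is known, see \cite{Sc,DS}, and the idea of using the Pohozaev identity comes from that case.

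\begin{theorem}\label{T3}
Let $q>q^*(k)$. There is $c_0=c_0(n,k,q)>0$ with the following property. If $\Omega$ is admissible, star-shaped and contained in a ball of radius $R$, and $0<\lambda\le c_0R^{-2k}$, then \eqref{P} has exactly one solution. It satisfies $\|u\|_\infty\le(2^q\lambda)^{1/k}R^2<k/q$.
\end{theorem}

We use the following known facts. Repeated indices are summed.
\begin{itemize}
\item[(F1)] On $\Gamma_k$, the function $S_k^{1/k}$ is concave and homogeneous of degree one, the matrix $S_k'(M)$ is positive definite, and $\operatorname{tr}M\ge cS_k(M)^{1/k}$. The comparison principle holds. For every smooth $w$, the matrix $T_w=S_k'(-D^2w)$ is divergence free and $-T_w^{il}w_{il}=kS_k(-D^2w)$. See \cite{CNS,Wa}.
\item[(F2)] Let $f$ be smooth and positive, and consider $S_k(D^2u)=f(u)$ with zero boundary values in an admissible domain. There is a solution if $f$ is constant. In general, a bound for $\sup|u|$ gives bounds in every $C^l(\overline\Omega)$. It also gives a bound for $|Du(x)|$ which involves $\Omega$ only through $\operatorname{dist}(x,\partial\Omega)$. These bounds are uniform over compact families of $f$. See \cite{CNS,CW,Wa}.
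\item[(F3)] If solutions of the equation in \eqref{E} converge locally uniformly to a smooth positive solution $V$ with $-D^2V\in\Gamma_k$, then they converge in $C^\infty_{\rm loc}$. This is Savin's small perturbation theorem \cite{Sa} for $S_k^{1/k}$, extended by zero outside $\Gamma_k$, followed by Schauder estimates.
\item[(F4)] If smooth functions $u_j$ with $D^2u_j\in\overline\Gamma_k$ converge in $L^1_{\rm loc}$ to $u$, then $S_k(D^2u_j)\,dx$ converges weakly to a Radon measure which depends only on $u$. See \cite{TW}.
\end{itemize}

\section{Proof of Theorem \ref{T3}}

In this section and the next we write $v=-u$, so that
\begin{equation}\label{Pv}
S_k(-D^2v)=\lambda(1+v)^q\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
\end{equation}

\begin{lemma}\label{small}
Let $\Omega\subset B_R$ be admissible, let $K=(2^q\lambda)^{1/k}$, and assume $KR^2<k/q$. Then \eqref{Pv} has exactly one solution $\underline v$ with $\max\underline v<k/q$, which we call the small solution. It satisfies $\underline v\le KR^2$, is nondegenerate, and is smooth and strictly increasing in $\lambda$. It lies below every solution of \eqref{Pv} in any admissible domain containing $\Omega$.
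\end{lemma}

\begin{proof}
Replace the right-hand side by $\lambda(1+tv)^q$, $0\le t\le1$. By comparison, a solution with $tv\le1$ satisfies $v\le K(R^2-|x|^2)<k/q$. The linearized operator maps such a $v$ to $\lambda(1+tv)^{q-1}(tqv-k-ktv)<0$, so it satisfies the maximum principle. The continuity method and (F2) give a small solution for $t=1$. The maximum principle gives its nondegeneracy and $\partial_\lambda\underline v>0$.

Let $\underline v$ be any solution with $\max\underline v<k/q$, and let $v$ be a solution in a domain containing $\Omega$. Let $t\in[0,1]$ be maximal with $t\underline v\le v$ in $\Omega$. If $t<1$, then $t'=1-(1-t)p\max\underline v>t$, and Bernoulli's inequality gives $(1+t\underline v)^p\ge t'(1+\underline v)^p$. By comparison $v\ge t'\underline v$, a contradiction. Hence $\underline v\le v$, which also proves uniqueness.
\end{proof}

Now assume $x\cdot\nu\ge0$ on $\partial\Omega$, and take $c_0$ so small that the lemma applies. Let $H>0$ be the $(k-1)$-th elementary symmetric function of the principal curvatures. For any solution $v$ we have $T_v\nu\cdot\nu=H|Dv|^{k-1}$ on $\partial\Omega$, and so
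\begin{equation}\label{mass}
k\lambda\int_\Omega(1+v)^q=\int_{\partial\Omega}H|Dv|^k .
\end{equation}
With $f=\lambda(1+v)^q$, we have $T_v^{il}v_{il}=-kf$ and $T_v^{il}(x\cdot Dv)_{il}=-x\cdot Df-2kf$. Green's formula for $v$ and $x\cdot Dv$ gives Tso's identity \cite{Tso}:
\[
\lambda\int_\Omega\Phi(v)=-\int_{\partial\Omega}(x\cdot\nu)H|Dv|^{k+1},
\]
where
\[
\Phi(t)=(n-2k)t(1+t)^q-\frac{n(k+1)}{q+1}\big((1+t)^{q+1}-1\big).
\]
Put $d=v-\underline v\ge0$. Since $|Dv|\ge|D\underline v|$ on $\partial\Omega$, we get $\int(\Phi(v)-\Phi(\underline v))\le0$. The leading coefficient of $\Phi$ is positive because $q>q^*(k)$. Hence $\Phi'(t)\ge q(1+t)^{q-1}-C_0$ for $t\ge0$, with $C_0=C_0(n,k,q)$, and
\begin{equation}\label{L1}
\int_\Omega\big((1+v)^q-(1+\underline v)^q\big)\le C_0\int_\Omega d .
\end{equation}
Since $S_k(-D^2v)\ge S_k(-D^2\underline v)$, the concavity of $S_k^{1/k}$ gives $-T_{\underline v}^{il}d_{il}\ge0$. Write $M=\max\underline v$. By \eqref{mass} and \eqref{L1},
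\begin{align*}
k\lambda\int_\Omega d&\le-\int_\Omega d\,T_{\underline v}^{il}\underline v_{il}
=-\int_\Omega\underline v\,T_{\underline v}^{il}d_{il}
\le M\int_{\partial\Omega}H|D\underline v|^{k-1}\big(|Dv|-|D\underline v|\big)\\
&\le\frac Mk\int_{\partial\Omega}H\big(|Dv|^k-|D\underline v|^k\big)\le C_0M\lambda\int_\Omega d .
\end{align*}
For small $c_0$ we have $C_0M<k$, and therefore $d=0$. \qed

\section{Proof of Theorem \ref{T2}}

We call a solution $(\hat\lambda,\hat v)$ of \eqref{Pv} a \emph{fold} if the linearized operator
\[
\hat L=T_{\hat v}^{il}\partial_{il}+q\hat\lambda(1+\hat v)^{q-1}
\]
annihilates a positive function $\varphi$ with zero boundary values. Put $\Theta=kS_k(-D^2\hat v)^{1-1/k}$. By concavity and homogeneity, every solution $(\lambda,v)$ satisfies
\begin{equation}\label{gard}
-T_{\hat v}^{il}v_{il}\ge\Theta\lambda^{1/k}(1+v)^p,
\end{equation}
with equality for $(\hat\lambda,\hat v)$. The function
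\[
\mathcal R(v)=(1+v)^p-(1+\hat v)^p-p(1+\hat v)^{p-1}(v-\hat v)
\]
is positive where $v\ne\hat v$. The first lemma adapts an argument of Crandall and Rabinowitz \cite{CR}.

\begin{lemma}\label{fold}
If $\Omega$ has a fold, the conclusion of Theorem \ref{T2} holds in $\Omega$ with $\lambda^*=\hat\lambda$.
\end{lemma}

\begin{proof}
If $\lambda\ge\hat\lambda$, then \eqref{gard} gives $-\hat L(v-\hat v)\ge\Theta\hat\lambda^{1/k}\mathcal R(v)$. Testing with $\varphi$ yields $v=\hat v$, and so $\lambda=\hat\lambda$. The kernel and cokernel of $\hat L$ are spanned by $\varphi$, and $\int\varphi(1+\hat v)^q\ne0$. Hence the solutions near $(\hat\lambda,\hat v)$ form a smooth curve through this point. On both halves of the curve $\lambda<\hat\lambda$.
\end{proof}

\begin{lemma}\label{lift}
Let $N>2k$. If some ellipsoid in $\RR^N$ has a fold, so does some ellipsoid in $\RR^{N+1}$.
\end{lemma}

\begin{proof}
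Let $E=\{x\in\RR^N:|x|_E<1\}$ have the fold $(\hat\lambda,\hat v)$. Suppose that none of the ellipsoids
\[
E_j=\{(x,t):|x|_E^2+t^2/j^2<1-1/j\},\qquad j\ge2,
\]
has a fold. Continue the small solutions of $E_j$ in the parameter $\lambda$. The principal eigenvalue of the linearization never vanishes, so by (F2) the continuation goes on as long as the solutions stay bounded. By (F1), $-\Delta v\ge c\lambda^{1/k}(1+v)$. Comparing with the first eigenvalue of a fixed ball, we see that $\lambda$ is bounded independently of $j$. The continuation therefore reaches a solution $(\lambda^{(j)},v_j)$ with $\max v_j=M:=1+\max\hat v$.

For $\lambda\le\hat\lambda$, the function $\hat v(x)$ is a supersolution which is positive on $\overline E_j$. By continuity and the strong maximum principle, the continued solutions stay below it. Thus $\lambda^{(j)}>\hat\lambda$. Moving planes \cite{GNN,Li} give $v_j(0)=M$. By (F2), a subsequence converges locally uniformly in $E\times\RR$ to some $v$ with $0\le v\le M=v(0)$.

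Regard $\hat v$ as a function of $(x,t)$. Then \eqref{gard} gives
\[
-T_{\hat v}^{il}(v_j)_{il}-\Psi\,(v_j)_{tt}\ge\Theta\hat\lambda^{1/k}(1+v_j)^p,
\qquad \Psi(x)=S_{k-1}(-D^2\hat v),
\]
where $i,l\le N$. Multiply by $(\varphi-\varepsilon)\zeta(t)$, with $0\le\zeta\in C_c^\infty(\RR)$ and $\varepsilon>0$ small, and integrate by parts twice over $\{\varphi>\varepsilon\}\times\RR$. The boundary term has the sign of $v_j\partial_\nu\varphi\le0$ and can be dropped. Let $j\to\infty$, then $\varepsilon\to0$, and subtract the corresponding equality for $\hat v$. For $g(t)=\int_E\Psi\varphi\,(v-\hat v)\,dx$ we obtain
\[
-g''\ge\hat\lambda^{1/k}\int_E\Theta\,\mathcal R(v)\varphi\,dx
\]
in the sense of distributions. So $g$ is bounded and concave on $\RR$, hence constant. It follows that $v=\hat v$, which contradicts $v(0)=M$.
\end{proof}

Let $N\le n$ be the least integer with $N>2k+(k+1)\tau$. In dimension $N$ we have $0<a\le1/2$, and so $a^2<4a<2\kappa$. By Lemma \ref{radial} below, whose proof is independent of this section, $z'$ has a first zero $t_1$. For $s=t_1$, the function $\partial_sW_s=|x|^{-\tau}z'(s+\log|x|)$ solves the linearized equation, is positive in the unit ball, and vanishes on its boundary. Thus the unit ball of $\RR^N$ has a fold. We apply Lemma \ref{lift} $n-N$ times, and then Lemma \ref{fold}. \qed

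\section{Proof of Theorem \ref{T1}}

From now on $q>q^*(k)$, $r=|x|$, and a solution means a solution of \eqref{E} for some $\mu>0$. For a radial solution of the equation, the variables $t=\log r$, $z=r^\tau w$, $y=-r^{\tau+1}w_r$ satisfy
\begin{equation}\label{sys}
z'=\tau z-y,\qquad (y^k)'=\kappa(\tau^kz^q-y^k).
\end{equation}
The eigenvalues at the equilibrium $(1,\tau)$ are the roots of
\begin{equation}\label{char}
\beta^2+2a\beta+2\kappa=0 .
\end{equation}
Let $m\in[-a,0)$ be the larger of their real parts. Unless stated otherwise, $(z,y)$ is the orbit of $W$, and we set
\[
\Xi=|z'|+|z''| .
\]
The first lemma is essentially known \cite{JL,SV,Mi}. We prove it in the form we need.

\begin{lemma}\label{radial}
\begin{itemize}
\item[(i)] We have $\Xi>0$, and $z\to1$ and $\Xi\to0$ exponentially as $t\to\infty$. For each $t_0\in\RR$ and $l\ge1$ there are $C,C'$ with
\[
|z^{(l)}(t)|\le C\,\Xi(t)\le C'e^{m(t-t')}\,\Xi(t')\qquad(t_0\le t\le t').
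\]
\item[(ii)] If $q\ge q_{JL}(k)$, then $z'\ge c\,\Xi$ for some $c>0$.
\item[(iii)] If $q<q_{JL}(k)$, then $z=1+A_0e^{-at}\cos(\omega t+\omega_0)+O(e^{-2at})$ with $A_0\ne0$, and this expansion may be differentiated. The critical points $t_1<t_2<\dots$ of $z$ are nondegenerate, and $z(t_2)<z(t_4)<\dots<1<\dots<z(t_3)<z(t_1)$.
\item[(iv)] Every positive bounded solution of \eqref{sys} on $(-\infty,0)$ corresponds to some $W_s$ with $s\in\RR\cup\{\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F(z)=\kappa\tau^k\big(\frac{z^{q+1}}{q+1}-\frac{z^{k+1}}{k+1}\big)$ and
\[
\mathcal E=\frac{k\,y^{k+1}+(\tau z)^{k+1}}{k+1}-\tau zy^k+F(z).
\]
By Young's inequality, $\mathcal E$ is proper on the closed quadrant and attains its minimum only at $(1,\tau)$. Along solutions,
\[
\mathcal E'=-2a(y-\tau z)\big(y^k-(\tau z)^k\big)\le0 .
\]
Hence a bounded half-orbit tends to $(0,0)$ or to $(1,\tau)$. The orbit of $W$ starts at $(0,0)$, so $\mathcal E<0$ on it and it tends to the sink $(1,\tau)$. The pair $(z',y')$ is a nonzero solution of the variational system. This gives (i), apart from the last inequality.

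If $a^2<2\kappa$, the sink is a focus. This gives the expansion in (iii), and with it the last inequality in (i). At a critical point of $z$ we have $z\ne1$, the number $z''=-y'$ has the sign of $1-z$, and $\mathcal E=F(z)$. The rest of (iii) follows because $\mathcal E$ decreases strictly.

Let $a^2\ge2\kappa$. We use the Lotka--Volterra variables $X=\kappa\tau^kz^q/y^k$ and $Y=y/z$, as in \cite{SV2}. Put $\upsilon=\tau-Y=z'/z$ and $P=(X-\kappa)/(k\upsilon)$. Then
\[
\upsilon'=Y(1-P)\upsilon,\qquad P'=X(p-P)+YP(P-1),
\]
and $(X,Y,P)\to(n,0,p)$ as $t\to-\infty$. By \eqref{char}, $P_0=1-m/\tau$ satisfies $\kappa(P_0-p)=\tau P_0(P_0-1)>0$. While $\upsilon>0$, we have $P'>0$ at $P=1$. We have $P'<0$ at $P=P_0$, since there $X>\kappa$ and $Y<\tau$. Thus $\upsilon>0$ and $1<P<P_0$ for all $t$, and $m\upsilon\le\upsilon'\le0$. Consequently $z'>0$ and $mz'\le z''\le\tau z'$. This proves (ii) and completes (i).

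In (iv), if the orbit tends to $(1,\tau)$ as $t\to-\infty$, then $\mathcal E$ stays at its minimum and we obtain $W_\infty$. Suppose that it tends to $(0,0)$, and put $\bar z(t)=\sup_{t'\le t}z(t')$. Integrating the second equation of \eqref{sys} gives $y\le\tau\bar z^p$. So $z'\ge\tau(z-z^p)>0$ wherever $z=\bar z<1$. Such points exist arbitrarily far to the left, and from each of them $z$ keeps increasing while $z<1$. The inequality therefore holds near $-\infty$, and gives $z=O(e^{\tau t})$. Thus $w$ is bounded and $w_r=O(r)$. By the uniqueness of $W$, $w=W_s$ for some $s\in\RR$.
\end{proof}

Next we consider the linearized operator
\[
L_w\phi=T_w^{il}\phi_{il}+q\Lambda w^{q-1}\phi .
\]
If $w$ solves the equation, then $L_w$ annihilates $b\cdot Dw$ for $b\in\RR^n$, and $Jx\cdot Dw$ for antisymmetric matrices $J$. For $V=W_s$, the matrix $T_V$ has a radial eigenvalue $T_1=\binom{n-1}{k-1}(|V'|/r)^{k-1}$ and a tangential eigenvalue $T_2>0$. Expand a solution of $L_V\phi=0$ in spherical harmonics, and write a coefficient of degree $\ell$ as $|V'|h(r)$. Since $h=1$ is a solution for $\ell=1$,
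\begin{equation}\label{mode}
\big(r^{n-1}T_1V'^2h'\big)'=(\ell-1)(\ell+n-1)\,r^{n-3}T_2V'^2h .
\end{equation}
For $V=W_\infty$, the weight $r^{n-1}T_1V'^2$ is a multiple of $r^{2a-1}$, and $T_2/T_1=\frac{2a+2\tau+1}{n-1}$. So $|V'|h=r^{\beta-\tau}$ is a solution when
\[
(\beta+1)(\beta+2a-1)=(\ell-1)(\ell+n-1)\frac{2a+2\tau+1}{n-1}.
\]
These \emph{indicial roots} are the roots of \eqref{char} for $\ell=0$, and $-1$ and $1-2a$ for $\ell=1$. For $\ell\ge2$ they are $\gamma_\ell$ and $-2a-\gamma_\ell<-1$, where $0<\gamma_2<\gamma_3<\dots$. We fix $\gamma\in(0,\gamma_2)$ such that neither $\gamma$ nor $m+\gamma$ is the real part of an indicial root.

Given $V=W_s$, let $B^*=B$ if $s<\infty$, and $B^*=B\setminus\{0\}$ if $s=\infty$. We call a function \emph{balanced} if its component of degree one is $b\cdot DV$ for a constant vector $b$.

\begin{lemma}\label{bal}
Let $w_j$ solve the equation in $B_{R_j}$, where $R_j\to1$, and let $w_j\to V=W_s$ in $C^\infty_{\rm loc}(B\setminus\{0\})$. Suppose that $\chi$ is the limit in $C^2_{\rm loc}(B\setminus\{0\})$ either of solutions $\phi_j$ of $L_{w_j}\phi_j=0$ in $B_{R_j}$, or of functions $(w_j-g_j)/N_j$ with $g_j$ radial and $N_j$ constant. Then $\chi$ is balanced.
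\end{lemma}

\begin{proof}
In the first case, Green's formula gives
\[
\int_{\partial B_r}T_{w_j}\nu\cdot\big(\partial_iw_j\,D\phi_j-\phi_j\,D\partial_iw_j\big)=0 .
\]
In the limit this says that $h'=0$ for every coefficient of degree one. In the second case, apply the first to $\phi_j=Jx\cdot Dw_j/N_j\to Jx\cdot D\chi$, for all antisymmetric $J$.
\end{proof}

\begin{lemma}\label{outer}
Let $V=W_s$, and let $\chi$ be a balanced solution of $L_V\chi=0$ in $B^*$ which tends to a constant at $\partial B$. If $s<\infty$, assume $\chi(0)=0$. If $s=\infty$, assume $\chi=b\cdot DV+O(r^{\beta-\tau})$ for some $b$ and some $\beta>m$. Then $\chi=0$.
\end{lemma}

\begin{proof}
The condition at the origin forces the radial component to vanish, so the boundary constant is zero. The component of degree one is $b'\cdot DV$ and vanishes on $\partial B$, so $b'=0$. Let $\ell\ge2$. If $s<\infty$, then $h=O(r)$ at the origin because $\chi$ is smooth. If $s=\infty$, then $h=O(r^{1+\gamma_\ell})$, because $-2a-\gamma_\ell<\beta$. Thus $h(0)=h(1)=0$, and the maximum principle for \eqref{mode} gives $h=0$.
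\end{proof}

We now fix $s_0$ so negative that
\begin{equation}\label{s0}
z'>0\ \text{ on }(-\infty,s_0+1],\qquad \Lambda e^{2k(s_0+1)}\le2^{-2k}c_0,\qquad W(e^{s_0+1})>\frac q{q+k}.
\end{equation}
The \emph{defect} of a solution $w$ is
\[
\dft(w)=\min_{x_0}\Big(|x_0|+\sup_{x\in\Omega}\Big|\frac{w(x)}{W_{s(w)}(x-x_0)}-1\Big|\Big),
\]
where $x_0$ runs over the maximum points of $w$.

In Lemmas \ref{inner}--\ref{second}, $w_j$ are solutions in admissible domains $\Omega_j$ satisfying \eqref{sand} with $\delta=\delta_j$, and
\begin{equation}\label{seq}
\delta_j\to0,\qquad s_j:=s(w_j)\ge s_0-1,\qquad \dft(w_j)\to0 .
\end{equation}
Let $x_j$ be a point at which the defect is attained, and set
\begin{gather*}
V_j=W_{s_j}(\cdot-x_j),\qquad \varrho=|x-x_j|+e^{-s_j},\qquad A_j=\Omega_j\setminus\overline B_{1/2},\\
\|\psi\|_\beta=\sup_{B_{1/2}}\varrho^{\tau-\beta}|\psi| .
\end{gather*}
In the proofs we pass freely to subsequences, so that $s_j\to s\in\RR\cup\{\infty\}$, and we write $V=W_s$. The function $V_j$ is comparable to $\varrho^{-\tau}$. Applying (F3) to rescalings on balls of radius $c\varrho$, we find
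\begin{equation}\label{qual}
\varrho^{\tau+l}|D^l(w_j-V_j)|\to0\quad\text{uniformly in }B_R,\ \text{ for all }R<1,\ l\ge0 .
\end{equation}
In particular, for large $j$ the point $x_j$ is the only maximum point of $w_j$, and it is nondegenerate. We have $\tilde L_j(w_j-V_j)=0$, where $\tilde L_j=\int_0^1L_{V_j+t(w_j-V_j)}\,dt$.

\begin{lemma}\label{inner}
Let $\beta\in\{\gamma,m+\gamma\}$, and let $\mathcal L_j$ be $L_{w_j}$ or $\tilde L_j$. Suppose that $\|\psi_j\|_\beta\le1$, that $\psi_j\to0$ locally uniformly in $B^*$, and that $\varrho^{q\tau-\beta}\mathcal L_j\psi_j\to0$ uniformly in $B_{1/2}$. Suppose also that $\psi_j(x_j)=0$ and, if $\beta>-1$, that $D\psi_j(x_j)=0$. Then $\|\psi_j\|_\beta\to0$.
\end{lemma}

\begin{proof}
Otherwise $s=\infty$, and there are points $\xi_j$ with $\varrho_j:=\varrho(\xi_j)\to0$ and $\varrho_j^{\tau-\beta}|\psi_j(\xi_j)|\ge c>0$. Let $e^{-s_j}/\varrho_j\to\varepsilon\in[0,1]$. By \eqref{qual} and interior estimates, $\varrho_j^{\tau-\beta}\psi_j(x_j+\varrho_jx)$ converges in $C^1_{\rm loc}$ to a nonzero $\psi$ with
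\[
L_U\psi=0,\qquad|\psi|\le(r+\varepsilon)^{\beta-\tau},\qquad U=W_{-\log\varepsilon}.
\]
The domain is $\RR^n$ if $\varepsilon>0$, and $\RR^n\setminus\{0\}$ if $\varepsilon=0$. The case $\varepsilon=0$ is impossible, because $\beta$ is not the real part of an indicial root.

Let $\varepsilon>0$. The radial component vanishes since $\psi(0)=0$. The component of degree one is smooth, so by \eqref{mode} it is $b\cdot DU$. Here $b=0$, by $D\psi(0)=0$ if $\beta>-1$ and by the decay of $\psi$ if $\beta<-1$.

For $\ell\ge2$, write \eqref{mode} as $r^2h''+\alpha_1rh'-\alpha_2h=0$. The coefficients are bounded, $\inf\alpha_2>0$, and they tend to those for $W_\infty$ as $r\to\infty$. Take $\beta'$ with $\max(\beta,0)<\beta'<\gamma_2$. Then $K+r^{1+\beta'}$ is a strict supersolution on $(0,\infty)$ for large $K$. The quotient $h/(K+r^{1+\beta'})$ tends to zero at both ends, so $h=0$. Thus $\psi=0$, a contradiction.
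\end{proof}

\begin{lemma}\label{close}
We have $N_j:=|x_j|+\|w_j-V_j\|_\gamma+\sup_{A_j}|w_j-V_j|=O(\delta_j)$.
\end{lemma}

\begin{proof}
Suppose that $\delta_j/N_j\to0$. Put
\[
\psi_j=\frac{w_j-V_j}{N_j},\qquad\chi_j=\frac{w_j-W_{s_j}}{N_j},\qquad b=-\lim\frac{x_j}{N_j}.
\]
In $C^\infty_{\rm loc}(B^*)$ we have $\psi_j\to\psi$ and $\chi_j\to\chi=\psi+b\cdot DV$. Both limits are annihilated by $L_V$, and $\chi$ is balanced by Lemma \ref{bal}.

On $\partial\Omega_j$ we have $\chi_j=c_j+O(\delta_j/N_j)$, with bounded constants $c_j$. In $A_j$, the values of $S_k^{1/k}$ at $-D^2w_j$ and at $-D^2W_{s_j}$ differ by $O(N_j)$. Let $\zeta_j=(1+\delta_j)^2-|x|^2$. By (F1), adding $KN_j\zeta_j$ to either function increases that value by at least $KN_j$. Taking $K$ large and using the comparison principle in both directions, we get
\begin{equation}\label{bar1}
|\chi_j-c_j|\le C\zeta_j+C\delta_j/N_j\quad\text{in }A_j .
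\end{equation}
Hence $\chi$ tends to $\lim c_j$ at $\partial B$, and $\chi=0$ by Lemma \ref{outer}. By \eqref{bar1}, $\chi_j\to0$ uniformly in $A_j$.

Now $\psi=-b\cdot DV$. We have $D\psi(0)=0$ if $s<\infty$, and $\psi=O(r^{\gamma-\tau})$ if $s=\infty$. In both cases $b=0$. Lemma \ref{inner} then gives $\|\psi_j\|_\gamma\to0$. So all three terms of $N_j$ are $o(N_j)$, which is absurd.
\end{proof}

It follows that $\dft(w_j)=O(\delta_j)$. Schauder estimates for $\tilde L_j$ also give
\begin{equation}\label{quant}
|D^l(w_j-V_j)|\le C_l\,\delta_j\,\varrho^{\gamma-\tau-l}\quad\text{in }B_{3/4}.
\end{equation}
Let $Z_j=\partial_sW_s|_{s=s_j}(\cdot-x_j)$ and $\Xi_j=\Xi(s_j)$. Then $L_{V_j}Z_j=0$. Since $\partial_sW_s=r^{-\tau}z'(s+\log r)$, Lemma \ref{radial}(i) gives
\begin{equation}\label{Z}
|D^lZ_j|\le C_l\,\Xi_j\,\varrho^{m-\tau-l}\quad\text{in }B_2 .
\end{equation}
For $|x-x_j|\le e^{-s_j}$ this uses the smoothness of $W$ and the bound $\Xi_j\ge ce^{ms_j}$.

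\begin{lemma}\label{lin}
Let $L_{w_j}\phi_j=0$ in $\Omega_j$, with $\phi_j$ constant on $\partial\Omega_j$, and put $c_j=\phi_j(x_j)/Z_j(x_j)$. Then $\phi_j=c_jZ_j+b_j\cdot Dw_j+\psi_j$, where
\[
N_j:=|b_j|+\|\psi_j\|_{m+\gamma}+\sup_{A_j}|\phi_j-c_jZ_j|\le o(1)\,|c_j|\,\Xi_j
\]
for large $j$.
\end{lemma}

\begin{proof}
Let $\beta=m+\gamma$. If $\beta>-1$, choose $b_j$ so that $D\psi_j(x_j)=0$, which is possible since $D^2w_j(x_j)$ is invertible. If $\beta<-1$, take $b_j=0$. In both cases $\psi_j(x_j)=0$. If the estimate fails, we may normalize so that $N_j=1$ and $|c_j|\Xi_j\le C$. By \eqref{quant} and \eqref{Z},
\[
L_{w_j}\psi_j=c_j(L_{V_j}-L_{w_j})Z_j=O(\delta_j\varrho^{\beta-q\tau})\quad\text{in }B_{3/4}.
\]
In $C^\infty_{\rm loc}(B^*)$ we have $\psi_j\to\psi$ and $\phi_j-c_jZ_j\to\chi=\psi+b\cdot DV$, where $b=\lim b_j$. The limit of $c_jZ_j$ is radial, so $\chi$ is balanced by Lemma \ref{bal}.

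In $A_j$ we have $|T_{w_j}^{il}(\phi_j)_{il}|\le C|\phi_j|$ and $T_{w_j}^{il}(w_j)_{il}=-k\Lambda w_j^q\le-c$. Also $w_j-\mu_j\ge c$ on $\partial B_{1/2}$. The maximum principle gives
\begin{equation}\label{bar2}
\big|\phi_j-\phi_j|_{\partial\Omega_j}\big|\le C(w_j-\mu_j)\sup_{A_j}|\phi_j|\quad\text{in }A_j,
\end{equation}
and $w_j-\mu_j=V-V(1)+o(1)$ there. Thus $\chi$ tends to a constant at $\partial B$. By Lemma \ref{outer}, $\chi=0$, and by \eqref{bar2} and \eqref{Z}, $\phi_j-c_jZ_j\to0$ uniformly in $A_j$. If $\beta>-1$, we get $b=0$ as in the previous proof; otherwise $b=0$ by our choice. Lemma \ref{inner} now gives $N_j\to0$, a contradiction.
\end{proof}

In particular, for large $j$ the condition $\phi_j(x_j)=0$ implies $\phi_j=0$. On the space of $C^{2,\alpha}(\overline\Omega_j)$ functions which are constant on the boundary, $L_{w_j}$ is Fredholm of index one. Its kernel has dimension at most one, so it is onto. The differential of the height at $w_j$ is $\phi\mapsto\phi(x_j)/Z_j(x_j)$. Hence the solutions near $w_j$ form a smooth curve, parametrized by the height $s$. By Lemma \ref{lin}, the boundary value $\mu(s)$ on this curve satisfies
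\begin{equation}\label{first}
\mu'(s_j)=z'(s_j)+o(\Xi_j).
\end{equation}
The exact count in (I) also needs the second derivative at turning points.

\begin{lemma}\label{second}
If $q<q_{JL}(k)$ and $\mu'(s_j)=0$, then $\mu''(s_j)=z''(s_j)+o(\Xi_j)$.
\end{lemma}

\begin{proof}
We drop the index $j$, except on $V_j$ and $A_j$. Here $m=-a$, and $\Xi$ is comparable to $e^{-as}$. By \eqref{first}, $z'=o(\Xi)$. The function $\phi=\partial_sw$ vanishes on $\partial\Omega$, and $L_w\partial_s^2w=-Q_w(\phi,\phi)$, where
\[
Q_w(f,g)=q(q-1)\Lambda w^{q-2}fg-S_k''(-D^2w)[D^2f,D^2g].
\]
Green's formula gives $\mu''I=-G$, with
\[
I=q\Lambda\int_\Omega w^{q-1}\phi,\qquad G=\int_\Omega\phi\,Q_w(\phi,\phi).
\]
Let $I_0,G_0$ be the same integrals for $V_j$ and $Z$ over $B_1(x_j)$. Green's formula on that ball gives
\[
I_0=-K(z''-\tau z'),\qquad G_0=K(z''^2-z'z'''),
\]
where $K=|S^{n-1}|\,T_1(1)$ lies between two positive constants. So it suffices to prove that $I=I_0+o(\Xi)$ and $G=G_0+o(\Xi^2)$.

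By Lemma \ref{lin} and Schauder estimates, $\phi=\phi^0+\phi^1$, where $\phi^1=b\cdot Dw$, $b=o(\Xi)$, and
\[
|D^l(\phi^0-Z)|=o(\Xi)\,\varrho^{-a-\tau-l}\quad\text{in }B_R\qquad(l\le2,\ R<1).
\]
The contribution of $\phi^1$ to $I$ over $B_{1/2}$ is a boundary integral of size $O(|b|)$. Since $a+q\tau<n$, and $\phi-Z=o(\Xi)$ in $A_j$, we obtain $I=I_0+o(\Xi)$.

For any $f$, the matrix $S_k''(-D^2w)[D^2f]$ is divergence free, being the derivative of $T_{w-tf}$ at $t=0$. Hence $\int_{B_{1/2}}fQ_w(g,h)$ is symmetric in $f,g,h$, up to integrals over $\partial B_{1/2}$. If $L_wf=L_wg=0$, then $Q_w(\phi^1,g)=-L_w(b\cdot Dg)$, so $\int_{B_{1/2}}fQ_w(\phi^1,g)$ is itself a boundary integral. Thus in $B_{1/2}$ we may replace $\phi$ by $\phi^0$, at the cost $o(\Xi^3)$. Replacing $(w,\phi^0)$ by $(V_j,Z)$ then costs
\[
o(\Xi^3)\int_{B_{1/2}}\varrho^{-(q+1)\tau-3a}=o(\Xi^3)\int_{B_{1/2}}\varrho^{-n-a}=o(\Xi^2).
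\]
On $B_R\setminus B_{1/2}$ the integrands of $G$ and $G_0$ differ by $o(\Xi^3)$.

It remains to treat $\Omega\setminus B_R$. The concavity of $S_k^{1/k}$ and the equation for $\phi$ give
\[
Q_w(\phi,\phi)\ge q(p-1)\Lambda w^{q-2}\phi^2\ge0 .
\]
By \eqref{bar2}, $|\phi|\le C\Xi\,(w-\mu)$ in $A_j$. The matrix $M=S_k''(-D^2w)[D^2\phi]$ satisfies $M^{il}w_{il}=-(k-1)T_w^{il}\phi_{il}=O(\Xi)$ there. Apply Green's formula for $M^{il}\partial_{il}$ to $w-\mu$ and $\phi$ on $\Omega\setminus B_R$. There is no term on $\partial\Omega$, and the terms on $\partial B_R$ are at most $C(1-R+o(1))\Xi^2$. Therefore
\[
\int_{\Omega\setminus B_R}|\phi|\,Q_w(\phi,\phi)\le C\Xi\int_{\Omega\setminus B_R}(w-\mu)\,Q_w(\phi,\phi)\le C(1-R+o(1))\,\Xi^3,
\]
with $C$ independent of $R$. By \eqref{Z}, the same bound holds for the part of $G_0$ outside $B_R$. We let $j\to\infty$ and then $R\to1$.
\end{proof}

The next three lemmas show that, under \eqref{round}, the smallness of the defect is automatic. We call an admissible domain \emph{$\delta$-round} if it satisfies \eqref{sand} and \eqref{round}.

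Move a plane $\{x\cdot e=t\}$, $|e|=1$, into such a domain from $t=+\infty$. If the plane is orthogonal to $\partial\Omega$ at $x$, then $t=(x-\nu(x))\cdot e\le\delta$. If the reflected cap touches $\partial\Omega$ at the image $x^t$ of $x$, then $2t=(x-\nu(x))\cdot e+(x^t-\nu(x^t))\cdot e\le2\delta$. The difference of a solution and its reflection solves a linear uniformly elliptic equation. So the method of moving planes \cite{GNN,Li} applies down to $t=\delta$. It gives $w(x^t)\ge w(x)$ for $x\cdot e\ge t\ge\delta$, and $\partial_ew<0$ for $x\cdot e>\delta$. Hence all critical points of $w$ lie in $\overline B_\delta$, and
\begin{equation}\label{mp}
|\nabla_\theta w|\le\delta|Dw|,\qquad w(\xi)\ge w(x)\ \text{ if }x\in\Omega\text{ and }|\xi|\le|x|-2\delta .
\end{equation}
Here $x=r\theta$, and $\nabla_\theta$ is the gradient on the unit sphere. The first inequality follows by taking $e\perp Dw(x)$, and the second by reflecting in the bisector of $x$ and $\xi$.

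\begin{lemma}\label{comp}
Let $w_j$ be solutions in $\delta_j$-round domains $\Omega_j$, with $\delta_j\to0$ and $s(w_j)\to s\in\RR\cup\{\infty\}$. Then $w_j\to W_s$ in $C^\infty_{\rm loc}(B\setminus\{0\})$, and uniformly in $\Omega_j\setminus B_\rho$ for each $\rho>0$. If $s<\infty$, the convergence is uniform in $\Omega_j$.
\end{lemma}

\begin{proof}
Let $|x|\ge4\delta_j$. By \eqref{mp} and (F1), $-\Delta w_j\ge c\,w_j(x)^{2/\tau}w_j$ in $B_{|x|/2}$. Comparing with the first eigenvalue of this ball, we get $w_j(x)\le C|x|^{-\tau}$. Also $\mu_j\ge c>0$; otherwise Theorem \ref{T3} would give $\max w_j\le2\mu_j\to0$ along a subsequence.

The spherical means $\bar w_j$ are concave functions of $r^{2-n}$, and $\bar w_j(r+2\delta_j)\le w_j\le\bar w_j(r-2\delta_j)$. So a subsequence converges locally uniformly in $B\setminus\{0\}$ to a radial nonincreasing function $U$ with $c\le U\le Cr^{-\tau}$. The $w_j$ are positive and superharmonic, so they also converge in $L^1_{\rm loc}(B)$. Apply (F4) to $-w_j$ and to radial mollifications of $-U$. This gives a constant $\alpha\ge0$ such that, for almost every $r$,
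\[
r^{n-k}|U'|^k=\alpha+\kappa\tau^k\int_0^r\rho^{n-1}U^q\,d\rho .
\]
Since $\tau<(n-2k)/k$, the upper bound for $U$ forces $\alpha=0$. Thus $U$ is smooth for $r>0$, and $0<-U'\le Cr^{-\tau-1}$. By Lemma \ref{radial}(iv), $U=W_{s'}$ for some $s'$, and (F3) gives smooth convergence in $B\setminus\{0\}$. By comparison, $0\le w_j-\mu_j\le C((1+\delta_j)^2-|x|^2)$ outside $B_{1/2}$. So $\mu_j\to U(1)$, and the convergence is uniform up to the boundary.

If $s'=\infty$, then clearly $s=\infty$. Let $s'<\infty$, and fix a small $\rho>0$. By \eqref{mp} and the smooth convergence, for large $j$ the set $\{w_j>U(\rho)\}$ is a uniformly convex domain close to $B_\rho$. In it, $1-w_j/U(\rho)$ solves \eqref{P} with $\lambda=\Lambda U(\rho)^{q-k}$. Theorem \ref{T3} gives $w_j\le U(\rho)+C\rho^2$ there. Hence $w_j\to U$ uniformly in $\Omega_j$, and $s'=s$.
\end{proof}

\begin{lemma}\label{impr}
There are $\vartheta\in(0,1/4)$, $\delta_*>0$ and $s_*\in\RR$ with the following property. If $w$ is a solution in a $\delta$-round domain, $\delta\le\delta_*$ and $s(w)\ge s_*$, then some superlevel set of $w$ has the form $\xi+\vartheta\Omega'$, where $\Omega'$ is $\frac\delta2$-round.
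\end{lemma}

\begin{proof}
We choose $\vartheta=\vartheta(n,k,q)$ below. If the statement fails for this $\vartheta$, there are counterexamples $w_j$ with $\delta_j\to0$ and $s(w_j)\to\infty$. By Lemma \ref{comp}, $w_j\to V=W_\infty$.

Put $\psi_j=(w_j-\bar w_j)/\delta_j$. The functions $Jx\cdot D\psi_j$ are annihilated by $L_{w_j}$, and they are locally bounded in $B\setminus\{0\}$ by \eqref{mp}. So they are locally bounded in every $C^l$. Since $\psi_j$ has zero spherical means, the same is true of $\psi_j$. A subsequence converges smoothly to $\psi=|V'|h(r,\theta)$, where $h$ has zero spherical means and $|\nabla_\theta h|\le1$. The function $L_V\psi$ is radial and has zero spherical means, so it vanishes.

By Lemma \ref{bal}, the component of degree one of $h$ is $b\cdot\theta$ with $b$ constant. Since $|h|\le\pi$, its coefficients of degree $\ell\ge2$ are multiples of $r^{1+\gamma_\ell}$. Parseval's identity and interior estimates give
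\[
\|h(r,\cdot)-b\cdot\theta\|_{C^1(S^{n-1})}\le C_1r^{1+\gamma_2}\qquad(r\le1/2),
\]
with $C_1=C_1(n,k,q)$. We choose $\vartheta$ so that $2C_1\vartheta^{\gamma_2}\le1/4$.

For large $j$, the set $\{w_j>\bar w_j(\vartheta)\}$ is uniformly convex. Its boundary is the graph $r=\vartheta+\delta_jh(\vartheta,\theta)+o(\delta_j)$, with the error measured in $C^1$. On this graph
\[
x-\vartheta\nu=\delta_j\big(h\,\theta+\nabla_\theta h+o(1)\big).
\]
Since $(b\cdot\theta)\theta+\nabla_\theta(b\cdot\theta)=b$, we get $|x-\delta_jb-\vartheta\nu|\le\vartheta\delta_j/2$ for large $j$. So the conclusion holds with $\xi=\delta_jb$, a contradiction.
\end{proof}

\begin{lemma}\label{all}
Given $\sigma>0$, if $\delta$ is small enough, then every solution $w$ in a $\delta$-round domain with $s(w)\ge s_0-1$ satisfies $\dft(w)<\sigma$.
\end{lemma}

\begin{proof}
Start with $w^0=w$, $\Omega^0=\Omega$ and a maximum point $x^0$. As long as $s(w^i)\ge s_*$, Lemma \ref{impr} gives a solution $w^{i+1}(x)=\vartheta^\tau w^i(\xi^i+\vartheta x)$ in a $\delta$-round domain $\Omega^{i+1}$. Its height is $s(w^i)+\log\vartheta$, so the process stops at some index $\bar\imath$. All heights are at least $\min(s_0-1,s_*+\log\vartheta)$.

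The images $x^i$ of $x^0$ are maximum points, so they lie in $\overline B_\delta$. Hence $|\xi^i|\le2\delta$, and $\xi^i+\vartheta\Omega^{i+1}\supset B_{\vartheta/2}$. By Lemma \ref{comp}, as $\delta\to0$ the quotient $w^i/W_{s(w^i)}(\cdot-x^i)$ tends to $1$ on $\Omega^i\setminus B_{\vartheta/2}$, uniformly in $i$ and $w$. For $i=\bar\imath$ it does so on all of $\Omega^i$. The quotient is invariant under our rescalings, and the preimages of these sets cover $\Omega$.
\end{proof}

We can now prove the theorem. Lemmas \ref{close}--\ref{second} apply to every sequence satisfying \eqref{seq}. Arguing by contradiction, we therefore find $\sigma,C>0$ such that the following holds for all small $\delta$ and all admissible $\Omega$ satisfying \eqref{sand}. On the set
\[
\mathcal N=\{w:\ s(w)>s_0-1,\ \dft(w)<\sigma\}
\]
we have $\dft(w)\le C\delta<\sigma$, and the maximum point is unique. The set $\mathcal N$ is open in the set of solutions, and the height is a local coordinate on it. Moreover, given $\eta>0$, if $\delta$ is small enough then
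\begin{equation}\label{key}
|\mu'-z'|\le\eta\,\Xi\ \text{ on }\mathcal N,\qquad
|\mu''-z''|\le\eta\,\Xi\ \text{ where }\mu'=0,
\end{equation}
the second inequality being for $q<q_{JL}(k)$. By (F2) and the bound $\dft\le C\delta$, the map $s:\mathcal N\to(s_0-1,\infty)$ is proper. Hence each component of $\mathcal N$ is a smooth graph over this whole interval.

Let $w_*$ correspond to the small solution in $\Omega$ with $\mu=z(s_0)$. By \eqref{s0}, the small solutions in $B_{1\pm\delta}$ with this $\mu$ correspond to $W_{s_\pm}$, with $s_\pm=s_0+O(\delta)$. By Lemma \ref{small}, $w_*=W_{s_0}+O(\delta)$. So $w_*\in\mathcal N$ and $s(w_*)=s_0+O(\delta)$. Join the small solutions with $\mu\le z(s_0)$ to the part $s\ge s(w_*)$ of the component of $\mathcal N$ through $w_*$. The height increases strictly along the resulting smooth curve. The curve is open and closed in the set of solutions, so it is $\mathcal C$.

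By \eqref{key}, $\mu(s)$ has a limit $\tilde\mu$ as $s\to\infty$, and the bound on the defect gives $|\tilde\mu-1|\le C\delta$. Hence $\lambda\to\tilde\lambda:=\Lambda\tilde\mu^{q-k}$, and $\|u\|_\infty=e^{\tau s}/\mu-1\to\infty$.

\medskip\noindent\emph{Proof of (II).} By Lemma \ref{radial}(ii) and \eqref{key}, $\mu'>0$ if $\eta$ is small. So $\lambda$ increases strictly along $\mathcal C$, from $0$ to $\tilde\lambda$.

\medskip\noindent\emph{Proof of (I).} By Lemma \ref{radial}(iii) there are disjoint intervals $I_i=[t_i-\varepsilon,t_i+\varepsilon]$, with $\varepsilon<1/2$, on which $|z''|\ge\Xi/2$. On the rest of $[s_0-1,\infty)$ we have $|z'|\ge c\,\Xi$. Let $\eta$ be small. By \eqref{key}, $\mu'$ has the sign of $z'$ outside these intervals, and at each zero of $\mu'$ in $I_i$ the number $\mu''$ has the sign of $z''(t_i)$. Hence $\mu'$ has exactly one zero $t_i'$ in $I_i$, and changes sign there.

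Integrating \eqref{key} from $s$ to $\infty$ gives $\mu(s)-\tilde\mu=z(s)-1+O(\eta e^{-as})$. Taking the extremum over $I_i$, we get
\[
\mu(t_i')-\tilde\mu=z(t_i)-1+O(\eta e^{-at_i}).
\]
By Lemma \ref{radial}(iii), $|z(t_i)-1|$ and $|z(t_i)-z(t_{i+2})|$ are both comparable to $e^{-at_i}$, and $t_i=\pi i/\omega+O(1)$. So, for small $\eta$, the values $\lambda_i=\Lambda\mu(t_i')^{q-k}$ are ordered as stated, and $|\lambda_i-\tilde\lambda|$ is comparable to $e^{-\pi ai/\omega}$. Along $\mathcal C$ the parameter moves strictly monotonically from $\lambda_{i-1}$ to $\lambda_i$, for $i=1,2,\dots$. All the counts in (I) follow.

\medskip\noindent\emph{Proof of (III).} By Lemma \ref{all}, every solution of height greater than $s_0-1$ belongs to $\mathcal N$. A solution of height at most $s_0+1$ has $\lambda\le\Lambda e^{2k(s_0+1)}$, so it is a small solution by \eqref{s0} and Theorem \ref{T3}. Distinct small solutions have distinct heights. Thus $\mathcal N$ has only one component, and every solution lies on $\mathcal C$. \qed

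\end{document}
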